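# A linear bound for the orders of automorphisms of vertex-transitive graphs of every valency

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every automorphism of a finite connected vertex-transitive graph with $n$ vertices and valency $d$ has order at most $3^{d-1}n$. This answers a question of Potočnik, Toledo and Verret, who obtained linear bounds for $d\le4$. The base $3$ cannot be replaced by any number smaller than $\mathrm e$. We also bound the exponent of a vertex-stabiliser for soluble vertex-transitive groups, and for graphs with an automorphism of order proportional to $n$.

## 1. Introduction

Graphs are finite and simple. For a finite group $G$, let $\operatorname{meo}(G)$ be the largest order of an element and $\exp(G)$ the exponent. Potočnik, Toledo and Verret posed the following problem.

> **Question** [11, Question 1.1]. For which $d$ is there a constant $c_d$ such that every connected $d$-valent vertex-transitive graph $\Gamma$ with $n$ vertices satisfies $\operatorname{meo}(\operatorname{Aut}\Gamma)\le c_dn$?

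**Previous results.** They proved that one may take $c_3=1$ and $c_4=9$. They also proved a linear bound for arc-transitive, locally semiprimitive groups of any fixed valency [11, Theorems 1.2 and 1.3]. To my knowledge the question has remained open for every $d\ge5$.

The same paper records Spiga's stronger question: are the orders of automorphisms fixing a vertex bounded in terms of $d$ alone? It answers this for $d=3$, and shows that an automorphism $g$ of a connected cubic vertex-transitive graph has at most $17n/(6\,o(g))$ cycles [11, Theorems 1.4 and 1.5].

**New results.** The answer to the Question is "for all $d$". From now on $c_d$ denotes the least admissible constant.

**Theorem 1.** Every automorphism of a connected vertex-transitive graph with $n$ vertices and valency $d\ge1$ has order at most $3^{d-1}n$. For $d\ge3$,
$$\frac{\operatorname{lcm}(1,\dots,d-1)}{2(d-1)^2}\le c_d\le3^{d-1}.$$
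The lower bound is $\mathrm e^{(1+o(1))d}$, and for each $d$ it is witnessed by infinitely many graphs.

The proof also improves $c_4\le9$ to $c_4\le3$. I do not settle Spiga's question in general, but the method answers it in two cases.

**Theorem 2.** Let $G$ be a vertex-transitive group of automorphisms of a connected graph of valency $d\ge1$, and let $v$ be a vertex. If $G$ is soluble, then $\exp(G_v)\le3^{d-1}$. If $G$ is $p$-soluble, then every $p$-element of $G_v$ has order at most $p^{(d-1)/(p-1)}$.

**Theorem 3.** For all $d\ge2$ and $\eta\ge1$ there is a constant $F(d,\eta)$ with the following property. Suppose that a connected $d$-valent vertex-transitive graph $\Gamma$ with $n$ vertices has an automorphism $g$ of order at least $n/\eta$. Then the vertex-stabilisers in $\operatorname{Aut}\Gamma$ have exponent at most $F(d,\eta)$, and $g$ has at most $\eta F(d,\eta)$ cycles.

Theorems 1 and 3 use the classification of finite simple groups. Theorem 2 does not.

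**Method.** Potočnik and Toledo [10] classify the cubic vertex-transitive graphs with an automorphism $g$ of order at least $n/3$ by studying the *labelled quotient* by $\langle g\rangle$. The labels at a vertex sum to the valency, and they measure how far the action is from being semiregular.

We use iterated quotients by normal subgroups, which carry similar labels. A quotient with largest label $\lambda$ lowers the valency by at least $\lambda-1$. Our main estimate says that, for a suitable normal subgroup, the step loses at most a factor $\operatorname{lcm}(1,\dots,\lambda)$ in the ratio of element order to number of vertices. The total loss is therefore bounded, however many steps there are.

Normal quotients of graphs are a standard tool, developed especially by Praeger. Valency is used similarly to control normal series of locally compact groups by Reid and Wesolek [12].

## 2. Labelled normal quotients

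Put $L(t)=\operatorname{lcm}(1,\dots,t)=\exp(\operatorname{Sym}(t))$. Then
$$L(t)\le3^{t-1}\qquad(t\ge1).\tag{1}$$
For $t\ge19$ this follows from $\log L(t)<1.03883\,t$ [13, Theorem 12]. For $t\le18$ it is a direct check.

Let $\Gamma$ be connected, with $n>1$ vertices and valency $d$, and let $G\le\operatorname{Aut}\Gamma$ be vertex-transitive. Write $\Gamma(v)$ for the neighbourhood of $v$.

Let $K\trianglelefteq G$. As in [10], the *label* of the $K$-orbit of an arc $(v,u)$ is $|u^{K_v}|$. Let $\lambda$ be the largest label. Since $K$ is normal, $\lambda$ is the largest orbit length of $K_v$ on $\Gamma(v)$ for every $v$. Let $\Gamma/K$ be the simple graph on the $K$-orbits in which distinct orbits are adjacent when an edge of $\Gamma$ joins them.

**Lemma 4.**

(a) The graph $\Gamma/K$ has valency at most $d-(\lambda-1)$.

(b) Every simple section of $K_v$ is a section of $\operatorname{Sym}(\lambda)$. In particular, all prime divisors of $|K_v|$ are at most $\lambda$, and $K$ is semiregular if $\lambda=1$.

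*Proof.* (a) Every neighbour of $v^K$ has the form $u^K$ with $u\in\Gamma(v)$. Some $\lambda$ of these vertices $u$ lie in one $K$-orbit.

(b) List the vertices as $v=v_1,\dots,v_n$ so that each one after the first is adjacent to an earlier one. Put $H_0=K_v$. Inductively $H_{i-1}$ fixes $v_i$, and we let $H_i$ be its kernel on $\Gamma(v_i)$. Then $H_n=1$, and each $H_{i-1}/H_i$ embeds in a direct power of $\operatorname{Sym}(\lambda)$. A simple section of a group is a section of some factor of any given subnormal series, so (b) follows. ∎

Among the nontrivial normal subgroups of $G$, choose one whose orbits have the least length $b$. Then $b>1$. Let $K$ be the kernel of the action of $G$ on these orbits. We call $K$ a *minimal kernel*. By the choice of $b$, every nontrivial normal subgroup $N$ of $G$ contained in $K$ has the same orbits as $K$. Thus
$$K=NK_v\quad\text{and}\quad|N:N_v|=b\qquad\text{for every vertex }v.\tag{2}$$

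The group $G/K$ acts faithfully and vertex-transitively on the connected graph $\Gamma/K$, with stabiliser isomorphic to $G_v/K_v$. We may therefore repeat the construction until one vertex remains. This gives minimal kernels $K_1,\dots,K_r$, each acting on its own graph. Let $b_i$ be the orbit length of $K_i$, let $\lambda_i$ be its largest label, and let $\varepsilon_i$ be the exponent of a vertex-stabiliser in $K_i$. Then
$$n=\prod_i b_i,\qquad\operatorname{meo}(G)\le\prod_i\operatorname{meo}(K_i),\qquad\exp(G_v)\ \Big|\ \prod_i\varepsilon_i.\tag{3}$$

By Lemma 4(a), the graph on which $K_r$ acts has valency at most $d-\sum_{i<r}(\lambda_i-1)$. That valency is at least $\lambda_r$. Together with (1), this gives
$$\sum_i(\lambda_i-1)\le d-1,\qquad\prod_iL(\lambda_i)\le3^{d-1}.\tag{4}$$

By (3) and (4), the upper bound in Theorem 1 follows from the next statement, which we prove in Sections 3–5.

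**Proposition 5.** A minimal kernel $K$ with orbit length $b$ and largest label $\lambda$ satisfies $\operatorname{meo}(K)\le L(\lambda)\,b$.

## 3. Abelian and semiregular minimal normal subgroups

For a group $H$, write $H^{(j)}=\langle h^j:h\in H\rangle$.

**Lemma 6.** Let $K$ be a minimal kernel with largest label $\lambda$, let $N\le K$ be a minimal normal subgroup of $G$, and let $p$ be a prime. Suppose that $p\nmid|N_v|$ or that $N$ is abelian. Then every $p$-element of $K_v$ has order dividing $L(\lambda)$.

*Proof.* Put $E=L(\lambda)$.

*Case 1: $p\nmid|N_v|$.* Let $R=NK^{(E)}$, a normal subgroup of $G$. By (2), $R=N(K_v)^{(E)}$, so $R_v=N_v(K_v)^{(E)}$. The group $(K_v)^{(E)}$ fixes $\Gamma(v)$ pointwise. Hence $R_v$ induces on $\Gamma(v)$ the same group as $N_v$, which is a $p'$-group.

This holds at every vertex. A $p$-element of $R$ that fixes a vertex therefore fixes all its neighbours, and by connectedness it is trivial. If $x\in K_v$ is a $p$-element, this applies to $x^E$, so $x^E=1$.

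*Case 2: $N$ is abelian and $p$ divides $|N_v|$.* Now $N$ is an elementary abelian $p$-group. By Lemma 4(b) applied to $N$, the group $N_v$ acts nontrivially on some $K_v$-orbit $O\subseteq\Gamma(v)$. Let $A\ne1$ be the group that $N_v$ induces on $O$.

Since $N_v\trianglelefteq K_v$, the $A$-orbits form a block system for $K_v$ on $O$. Let the blocks have size $p^\gamma$, and define $\alpha$ by $p^\alpha\le\lambda<p^{\alpha+1}$. Then $1\le\gamma\le\alpha$, and $p^\alpha$ is the $p$-part of $E$.

We claim that, for every permutation $x$ of $O$ induced by $K_v$, the power $x^{E/p}$ centralises $A$. The $p'$-part of $x$ has order dividing $E/p$, so we may assume that $x$ is a $p$-element. There are fewer than $p^{\alpha-\gamma+1}$ blocks, so $y=x^{p^{\alpha-\gamma}}$ fixes each block.

On each block, $A$ induces a regular elementary abelian group of order $p^\gamma$. Conjugation by $y$ acts on this group as a $p$-element of $\mathrm{GL}_\gamma(p)$. Such an element has order dividing $p^{\gamma-1}$, because $p^{\gamma-1}\ge\gamma$. Thus $x^{p^{\alpha-1}}$ centralises $A$, which proves the claim.

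Let $R=NK^{(E/p)}=N(K_v)^{(E/p)}$, a normal subgroup of $G$. By Clifford's theorem, $N$ is a semisimple $\mathbb F_pR$-module. Both $N_v$ and the kernel of $N_v\to A$ are submodules, and by the claim $R$ acts trivially on their quotient $A$. Semisimplicity gives $C_N(R)\ne1$. Since $C_N(R)\trianglelefteq G$, the minimality of $N$ shows that $R$ centralises $N$.

It follows that, for every vertex $w$, the group $R_w$ fixes $w^N$ pointwise. As $R=NR_w$, the groups $R$ and $N$ induce the same permutations on every $K$-orbit. Hence $R$ has exponent $p$, and $x^E=1$ for all $x\in K$. ∎

Call a minimal kernel $K$ *tame* if it contains a minimal normal subgroup of $G$ that is abelian or semiregular. In that case Lemma 6 applies to every prime, so
$$\exp(K_v)\mid L(\lambda).\tag{5}$$
For $h\in K$, the cycle of $h$ through $v$ has some length $j\le b$, and $h^j\in K_v$. So (5) proves Proposition 5 for tame kernels.

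**Proof of Theorem 2.** If $G$ is soluble, then every $K_i$ is tame. By (3), (4) and (5), $\exp(G_v)\le3^{d-1}$.

If $G$ is $p$-soluble, then each minimal normal subgroup of each quotient of $G$ is abelian or a $p'$-group. By Lemma 6, the $p$-part $p^{\alpha_i}$ of $\varepsilon_i$ is at most $\lambda_i$. Hence $\alpha_i(p-1)\le p^{\alpha_i}-1\le\lambda_i-1$. Now apply (3) and (4). ∎

## 4. Subgroups of small index in simple groups

For a nonabelian finite simple group $T$, let $m(T)\ge5$ be the least index of a proper subgroup, and put $a(T)=\operatorname{meo}(\operatorname{Aut}T)$. We use the following known facts.

**(S1)** $|\operatorname{Out}T|<m(T)$. This goes back to Aschbacher and Guralnick [1]; see [7, Lemma 4] for a sharper statement.

**(S2)** By [6, Theorem 1.2], $a(T)<m(T)/4$ unless $T$ is alternating, is some $\mathrm{PSL}_t(q)$, or is one of
$$M_{11},\,M_{12},\,M_{22},\,M_{23},\,M_{24},\,HS,\,\mathrm{PSU}_3(3),\,\mathrm{PSU}_3(5),\,\mathrm{PSU}_4(3),\,\mathrm{PSp}_4(3),\,\mathrm{PSp}_6(2),\,\mathrm{PSp}_8(2).$$
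These twelve groups satisfy $a(T)\le m(T)$ [3].

**(S3)** Let $T=\mathrm{PSL}_t(q)$. Then $a(T)=(q^t-1)/(q-1)$, except that $a(\mathrm{PSL}_2(4))=6$ and $a(\mathrm{PSL}_3(2))=8$ [6, Table 3]. Also $m(T)=(q^t-1)/(q-1)$ unless $(t,q)$ is $(2,5)$, $(2,7)$, $(2,9)$, $(2,11)$ or $(4,2)$ [8, Table 5.2.A].

**(S4)** If $t\ge10$ and $P\le\operatorname{Alt}(t)$ has index less than $\frac12\binom t{\lfloor t/2\rfloor}$, then $P$ lies between the pointwise and setwise stabilisers of a set of fewer than $t/2$ points [4, Theorem 5.2A].

Since $j\le3^{j/3}$ for every positive integer $j$, multiplying cycle lengths gives
$$a(\operatorname{Alt}(t))=\operatorname{meo}(\operatorname{Sym}(t))\le3^{t/3}\qquad(t\ge7).\tag{6}$$

**Lemma 7.** Let $P$ be a proper subgroup of $T$ of index $k<a(T)$. Then one of the following holds.

(a) $T=\operatorname{Alt}(t)$ with $t\ge7$, and $P$ contains a subgroup $\operatorname{Alt}(u)$ with $u\ge5$ and $\exp(\operatorname{Aut}T)\le kL(u)$.

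(b) The pair $(T,P)$ appears in this table.

| $T$ | $P$ | $m(T)$ | $a(T)$ | $\exp(\operatorname{Aut}T)$ |
|---|---|---|---|---|
| $\operatorname{Alt}(5)$ | $\operatorname{Alt}(4)$ | 5 | 6 | 60 |
| $\operatorname{Alt}(6)$ | $\operatorname{Alt}(5)$ | 6 | 10 | 120 |
| $\mathrm{PSL}_2(7)$ | $\operatorname{Sym}(4)$ | 7 | 8 | 168 |
| $\mathrm{PSL}_2(11)$ | $\operatorname{Alt}(5)$ | 11 | 12 | 660 |

In case (b), $3$ divides $|P|$, $a(T)\le2m(T)$, and $9\exp(\operatorname{Aut}T)\le6\,m(T)^3$.

*Proof.* We have $m(T)<a(T)$. By (S2) and (S3), $T$ is isomorphic to an alternating group, to $\mathrm{PSL}_2(7)$ or to $\mathrm{PSL}_2(11)$. The table is read off from [3].

It remains to treat $T=\operatorname{Alt}(t)$ with $t\ge7$, where $\exp(\operatorname{Aut}T)=L(t)$. For $t=7,8,9$ we have $a(T)=12,15,20$ respectively, and the only proper subgroups of smaller index are the point stabilisers [3]. For $t\ge10$,
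$$k<3^{t/3}<\frac{2^t}{2(t+1)}\le\frac12\binom t{\lfloor t/2\rfloor},$$
so (S4) applies. In all cases there is $u>t/2$ with $u\ge5$, $\operatorname{Alt}(u)\le P$ and $k\ge\binom tu$.

For each prime $p$, the interval $(u,t]$ contains at most one power $p^i$. If it contains one, then
$$\lfloor t/p^i\rfloor-\lfloor u/p^i\rfloor-\lfloor(t-u)/p^i\rfloor=1,$$
so $p$ divides $\binom tu$ by Legendre's formula. Thus $L(t)$ divides $\binom tuL(u)$, and (a) follows. ∎

## 5. Proof of Proposition 5

We may assume that $K$ is not tame. So every minimal normal subgroup of $G$ contained in $K$ is nonabelian and has nontrivial vertex-stabilisers. Fix one, say $N=T_1\times\dots\times T_\ell$ with each $T_i\cong T$ simple. Write $m=m(T)$ and $a=a(T)$.

**Step 1: other minimal normal subgroups.** Suppose that $N'\ne N$ is another minimal normal subgroup of $G$ in $K$. Then $N$ and $N'$ commute, and by (2) both are transitive on $v^K$. Commuting transitive permutation groups are regular and isomorphic. Hence $N'$ is also a direct power of $T$.

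Moreover, $N_v$ is then the kernel of $N$ on $v^K$. It is a nontrivial normal subgroup of $N$, so it contains some $T_i$. By Lemma 4(b), *if such an $N'$ exists, then $T$ is a section of $\operatorname{Sym}(\lambda)$.*

**Step 2: an exponent bound.** Let $S$ be the product of all minimal normal subgroups of $G$ contained in $K$. By Step 1 it is a direct power of $T$. The group $C_K(S)$ is normal in $G$ and meets $S$ trivially, so $C_K(S)=1$.

Let $s$ be the largest length of a $K$-orbit on the simple factors of $S$. Then $K$ embeds in a direct product of groups $\operatorname{Aut}(T)\wr\operatorname{Sym}(s')$ with $s'\le s$. By (1),
$$\exp(K)\le L(s)\exp(\operatorname{Aut}T)\le3^{s-1}\exp(\operatorname{Aut}T).\tag{7}$$

**Step 3: an orbit bound.** We claim that
$$b\ge5^{s-1}m.\tag{8}$$
Let $M\cong T^s$ be the product of the factors in a $K$-orbit of length $s$. Choose a vertex $w$ with $M_w\ne M$. Clearly $b\ge|M:M_w|$. Since $K=SK_w$, the group $K_w$ permutes the factors of $M$ transitively. It also normalises $M_w$. So the projections of $M_w$ to these factors are either all proper or all surjective.

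If they are all proper, then $|M:M_w|\ge m^s\ge5^{s-1}m$.

If they are all surjective, then by Scott's lemma [14], $M_w$ is a direct product of full diagonal subgroups on the parts of a partition of the factors. This partition is $K_w$-invariant, so its parts have equal size. That size is at least $2$ because $M_w\ne M$. Hence $s\ge2$ and
$$|M:M_w|\ge|T|^{s/2}\ge5^{s-2}|T|.$$
By Burnside's $p^aq^b$ theorem, $T$ has a subgroup of prime order at least $5$, so $|T|\ge5m$. This proves (8).

We now distinguish two cases.

**Case A: $T$ is a section of $\operatorname{Sym}(\lambda)$.** Then $\exp(T)$ divides $L(\lambda)$. By (7), (S1) and (8),
$$\exp(K)\le3^{s-1}L(\lambda)\,|\operatorname{Out}T|\le3^{s-1}m\,L(\lambda)\le L(\lambda)\,b.$$

**Case B: $T$ is not a section of $\operatorname{Sym}(\lambda)$.** By Step 1, $S=N$, so $K\le\operatorname{Aut}(T)\wr\operatorname{Sym}(\ell)$. Consider an element of this wreath product whose image in $\operatorname{Sym}(\ell)$ has cycle lengths $\ell_1,\ell_2,\dots$. Its order is at most $\prod_j(\ell_ja)\le\prod_ja^{\ell_j}=a^\ell$.

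Let $P_i$ be the projection of $N_v$ to $T_i$, and put $k_i=|T_i:P_i|$. By Lemma 4(b), every $P_i$ is proper. Using (2), we have
$$\operatorname{meo}(K)\le a^\ell,\qquad b\ge k_1\cdots k_\ell\ge m^\ell.\tag{9}$$
If every $k_i\ge a$, then $\operatorname{meo}(K)\le b$ and we are done. So assume that $k:=k_1<a$, and apply Lemma 7 to $P_1$.

*Suppose that Lemma 7(a) holds.* Then $\operatorname{Alt}(u)$ is a simple section of $K_v$, so $u\le\lambda$ by Lemma 4(b). All $K$-orbits on $\{T_1,\dots,T_\ell\}$ have length $s$, because $K$ is normal in $G$ and $G$ permutes these factors transitively. The group $K_v$ has the same orbits on the factors and normalises $N_v$. Hence at least $s$ of the $k_i$ equal $k$, and $b\ge k^s\ge3^{s-1}k$. By (7),
$$\exp(K)\le3^{s-1}kL(u)\le L(\lambda)\,b.$$

*Suppose that Lemma 7(b) holds.* Then $3$ divides $|K_v|$, so $\lambda\ge3$ and $L(\lambda)\ge6$. If $\ell\le2$, then (9) gives $\operatorname{meo}(K)\le(2m)^\ell\le4b$. If $\ell\ge3$, then (7) and (9) give
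$$\exp(K)\le3^{\ell-1}\exp(\operatorname{Aut}T)\le6\cdot3^{\ell-3}m^3\le6m^\ell\le6b.$$

This completes the proof of Proposition 5. ∎

## 6. Proof of Theorem 1 and consequences

**Upper bound.** Take $G=\operatorname{Aut}\Gamma$. By (3), Proposition 5 and (4),
$$\operatorname{meo}(G)\le\prod_iL(\lambda_i)\,b_i\le3^{d-1}n.$$

**Lower bound.** Let $t=d-1\ge2$, and let $q>t$ be a prime. On the vertex set $\mathbb Z_{tq}\times\{1,\dots,t\}\times\{0,1\}$, join $(i,j,0)$ to $(i,j,1)$, and join $(i,j,1)$ to $(i+1,j',0)$ for all $j'$. This graph is connected and $d$-valent, and it has $n=2t^2q$ vertices.

The middle coordinate can be permuted independently for each $i$. The maps $(i,j,z)\mapsto(i+1,j,z)$ and $(i,j,z)\mapsto(-i,j,1-z)$ are also automorphisms. So the graph is vertex-transitive.

Let $x$ act on the middle coordinate over $i$ as the cycle $(1\,2\,\cdots\,h)$, where $1\le h\le t$ and $h\equiv i\pmod t$. Then $x$ has order $L(t)$. It commutes with the translation $y\colon i\mapsto i+t$, which has order $q$. Thus $xy$ has order
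$$qL(t)=\frac{L(t)}{2t^2}\,n.$$
Finally, $L(t)=\mathrm e^{(1+o(1))t}$ by the prime number theorem. ∎

**Corollary 8.** $c_4\le3$.

*Proof.* Let $K$ be a minimal kernel with $\lambda\le4$, and let $h\in K$. A permutation of prime-power order has a cycle whose length equals its order. Applying this to the $2$-part of $h$, we find a vertex $w$ such that $\langle h\rangle_w$ has odd order.

If $\lambda\le2$, this stabiliser is trivial by Lemma 4(b), so $o(h)\le b$. If $K$ is tame, it has order at most $3$ by (5), so $o(h)\le3b$.

If $K$ is not tame, then Case B of Section 5 applies. As $5\nmid|K_v|$, either $\operatorname{meo}(K)\le b$, or $T$ is $\operatorname{Alt}(5)$ or $\mathrm{PSL}_2(7)$. For these two groups, $\operatorname{meo}(K)/b\le(6/5)^3<3$ when $\ell\le3$. When $\ell\ge4$,
$$\operatorname{meo}(K)/b\le3^{\ell-1}\exp(\operatorname{Aut}T)/m^\ell\le27\exp(\operatorname{Aut}T)/m^4<3.$$

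For $d=4$, (4) shows that at most one $\lambda_i$ exceeds $2$. The result follows from (3). ∎

Theorem 1 also extends to graphs with boundedly many vertex-orbits, and so to all connected edge-transitive graphs.

**Corollary 9.** Let $\Gamma$ be connected, with $n$ vertices and maximum valency $d\ge2$. If $\operatorname{Aut}\Gamma$ has $k$ vertex-orbits, then $\operatorname{meo}(\operatorname{Aut}\Gamma)\le3^{d^{2k}}L(d)^{k-1}n$.

*Proof.* Fix an orbit $X$. Every vertex is within distance $k-1$ of $X$. Joining distinct vertices of $X$ at distance at most $2k-1$ therefore gives a connected vertex-transitive graph of valency at most $d^{2k}$. By Theorem 1, each automorphism of $\Gamma$ induces a permutation of $X$ of order at most $3^{d^{2k}}n$.

If an automorphism $x$ fixes every vertex within distance $i$ of $X$, then $x^{L(d)}$ fixes every vertex within distance $i+1$. So the kernel on $X$ has exponent dividing $L(d)^{k-1}$. ∎

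## 7. Proof of Theorem 3

We need two more known results. For a positive integer $x$, let $x_{>d}$ be its largest divisor with no prime factor at most $d$.

**(S5)** With finitely many exceptions, a nonabelian simple group $T$ that is neither alternating nor some $\mathrm{PSL}_t(q)$ satisfies $a(T)\le m(T)^{3/4}$ [6, Theorem 1.1].

**(S6)** Let $f\in\mathbb Z[X]$ have degree $D\ge2$ and no repeated root, and let $\delta>0$. There is a constant $C=C(f,d,\delta)>0$ such that $|f(x)|_{>d}\ge Cx^{D-1-\delta}$ for all large integers $x$. This is a consequence of the $p$-adic Thue–Siegel–Roth theorem; see [2, Theorem 2.1(i)] and [9].

**Lemma 10.** Fix $d\ge2$ and $c\ge1$. Only finitely many nonabelian simple groups $T$ have a proper subgroup $P$ such that $|T:P|\le c\,a(T)$ and all prime divisors of $|P|$ are at most $d$.

*Proof.* The hypotheses give $m(T)\le c\,a(T)$ and $|T|_{>d}\le c\,a(T)$. If the inequality in (S5) holds, then $m(T)\le c^4$, which bounds $|T|$.

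If $T=\operatorname{Alt}(t)$, then $|T|_{>d}$ is at least the product of the primes in $(d,t]$. This product is $\mathrm e^{(1+o(1))t}$ by the prime number theorem [5, Chapter XXII], so (6) bounds $t$.

Let $T=\mathrm{PSL}_t(q)$. By (S3), $a(T)\le2q^{t-1}$. Therefore
$$|\mathrm{SL}_t(q)|_{>d}\le2ct\,q^{t-1},\qquad\text{where }|\mathrm{SL}_t(q)|=q^{t(t-1)/2}\prod_{i=2}^t(q^i-1).\tag{10}$$
Let $\Phi_i$ be the $i$th cyclotomic polynomial. For a prime $i\in(d,t]$, we have $\Phi_i(q)\ge q^{i-1}$. Every prime divisor of $\Phi_i(q)$ equals $i$ or is congruent to $1$ modulo $i$, and so exceeds $d$. Hence $|\mathrm{SL}_t(q)|_{>d}\ge q^{\sigma(t)}$, where $\sigma(t)$ is the sum of $i-1$ over these primes $i$. Since $\sigma(t)/t\to\infty$, (10) bounds $t$ independently of $q$.

Now fix $t$. The polynomial $f=X\Phi_1\cdots\Phi_t$ has no repeated root and has degree at least $t+1$. Also $f(q)$ divides $|\mathrm{SL}_t(q)|$. By (S6), $|\mathrm{SL}_t(q)|_{>d}\ge Cq^{t-1/2}$ for large $q$. So (10) bounds $q$. ∎

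**Proof of Theorem 3.** Here "bounded" means bounded in terms of $d$ and $\eta$. Take $G=\operatorname{Aut}\Gamma$ and put $c=3^{d-1}\eta$. Fix one kernel $K=K_i$ in (3), with orbit length $b$. Applying Proposition 5 to all the other kernels gives
$$n/\eta\le\operatorname{meo}(G)\le\operatorname{meo}(K)\cdot3^{d-1}n/b,$$
and hence
$$b\le c\operatorname{meo}(K).\tag{11}$$

We show that $\varepsilon_i$ is bounded. If $K$ is tame, this follows from (5). Otherwise use the notation of Section 5. In Case A, $|T|\le d!$. In Case B, (9) and (11) give $k_1\cdots k_\ell\le ca^\ell$, so some $k_j\le ca$. Then $|T|$ is bounded by Lemmas 4(b) and 10. In both cases (7), (8) and (11) give
$$5^{s-1}\le b\le c\,3^{s-1}\exp(\operatorname{Aut}T).$$
So $s$ is bounded, and then $\exp(K)$ is bounded by (7).

By (4) and Lemma 4(b), at most $d-1$ of the numbers $\varepsilon_i$ differ from $1$. By (3), $\exp(G_v)$ is at most some constant $F=F(d,\eta)$.

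Finally, the cycle of $g$ through any vertex $v$ has length $o(g)/|\langle g\rangle_v|\ge n/(\eta F)$. Hence $g$ has at most $\eta F$ cycles. ∎

Theorem 3 implies that, for fixed $d$ and $\eta$, only finitely many labelled quotients $\Gamma/\langle g\rangle$ occur with $o(g)\ge n/\eta$. For $d=\eta=3$, this finiteness is the starting point of the classification in [10].
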